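# Bounds for the energy in a defective elastic sheet – Screening of dislocations by ridges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a free elastic sheet of thickness $\sigma$, in the Föppl–von Kármán theory, that carries an arbitrary density $\mu$ of dislocations. We prove that its minimum energy is at most $C\sigma^{4/3}\int|\mu|^{4/3}$, with a universal constant $C$. It follows that the energy of $N$ dislocations with separated cores is comparable to $N$, whatever their positions and orientations and however large the sheet is. In a flat sheet it can be of order $N^2$. For dilute configurations we determine the energy per dislocation, with the exact leading constant. The proof uses a hierarchy of stretching ridges, and works because the ridge exponent $5/3$ exceeds $4/3$.

## 1. Introduction

A piece of knitting with a few extra half-rows does not lie flat on a table. It puckers, and in this way avoids most of the stretching that the extra material would otherwise cause. A crystalline membrane such as graphene responds to dislocations in the same way. In a crystal that is held flat, dislocations interact like charges in two dimensions. The energy of one of them grows logarithmically with the size of the sample, and $N$ of them with the same Burgers vector have an interaction energy of order $N^2$ [1]. We ask how much of this long range interaction survives when the sheet may crumple.

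Nelson and Peliti [2] proposed that buckling makes the energy of a dislocation finite, and Seung and Nelson [3] supported this numerically. In their picture a dislocation with Burgers vector of length $b$ and core radius $a$ is screened beyond a buckling radius $R_b$, and its energy is
$$
\mathcal E_d\approx \frac{Yb^2}{8\pi}\log\frac{R_b}{a},\qquad R_b\sim\frac{\sigma^2}{b},
$$
where $Y$ is Young's modulus. One then treats the dislocations as a gas of particles of finite energy, and concludes that a crystalline membrane melts at every positive temperature [4]. This step presumes that the energies of many dislocations add up, at least approximately. The screening is nonlinear, so this does not follow from the behavior of one dislocation.

The rigorous results on screening that we know of concern a single defect. Olbermann [5] determined the energy of a disclination. Kupferman [6] showed that the energy of a dislocation still diverges if the sheet cannot stretch at all. Recently Kupferman, Maor and Padilla-Garza [7], using a single-fold construction due to Conti, proved in three dimensional elasticity that one dislocation costs at most $C(\sigma^2+b^2)$, independently of the size of the sheet. They also proved a lower bound of order $\min(b^2,\sigma^2)\log(2+\sigma/b)$. Such configurations cannot simply be added, since folds that cross create Gaussian curvature.

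The natural building block for a sheet with many folds is the stretching ridge [8]. A ridge of length $L$ and angle $2\alpha$ has energy
$$
\mathcal E_r\sim\sigma^{5/3}\alpha^{7/3}L^{1/3}.
$$
Venkataramani proved the lower bound for a minimal ridge in [9] and the upper bound in [10], and suggested assembling ridges to describe a crumpled sheet. Conti and Maggi [11] did this for a sheet without defects, and Vizzari [12] treated the Föppl–von Kármán (FvK) analogue. These two works fix a folding pattern and let $\sigma\to0$. In our problem $\sigma$ is fixed, and the sheet has to accommodate defects on an unbounded range of scales.

We prove that, for every dislocation density $\mu$, the minimum FvK energy satisfies
$$
\mathcal E(\mu)\le C\sigma^{4/3}\int|\mu|^{4/3}\,dx .
$$
The right side is local. It does not involve the signs of the dislocations, the distances between them, or the size of the sheet. We deduce that the energy of $N$ dislocations is bounded above and below by multiples of $N$. If they are at least $2R_b$ apart, the energy is $N(\mathcal E_d+O(b^2))$, uniformly in $N$ and in the configuration.

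Section 2 introduces the energy and its rescalings. Section 3 proves the local upper bound, which is our main result. Section 4 gives the lower bound and the energy per dislocation, and Section 5 discusses the results. Two geometric facts are proved in the appendix.

## 2. The elastic energy

The reference configuration is the plane $\mathbb R^2$. Upper bounds for finite sheets with free edges follow by restriction. We write $u\in H^1_{\rm loc}(\mathbb R^2;\mathbb R^2)$ and $w\in H^2_{\rm loc}(\mathbb R^2)$ for the in-plane and out of plane displacements, and set
$$
e(u)=\operatorname{sym}\nabla u,\qquad S(u,w)=e(u)+\nabla w\otimes\nabla w .
$$
With the normalization of [9], which corresponds to $Y=2$, the energy of a sheet with prestrain $A$ is
$$
\mathcal I(u,w)=\int_{\mathbb R^2}|S(u,w)-A|^2+\sigma^2|\nabla^2w|^2\,dx. \tag{1}
$$

The prestrain has *dislocation density* $\mu:\mathbb R^2\to\mathbb R^2$ if $A=\operatorname{sym}\beta$, where $\beta\in L^2_{\rm loc}$ and $\partial_1\beta_{i2}-\partial_2\beta_{i1}=\mu_i$. Two choices of $\beta$ differ by a gradient, which can be absorbed in $u$. Thus
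$$
\mathcal E(\mu)=\inf\mathcal I(u,w)
$$
depends only on $\mu$ and $\sigma$. For $\mu\in L^{4/3}$ we take
$$
A(x)=\frac1{2\pi}\operatorname{sym}\int\mu(y)\otimes\frac{(x-y)^\perp}{|x-y|^2}\,dy,\qquad z^\perp=(-z_2,z_1). \tag{2}
$$
The Hardy–Littlewood–Sobolev inequality gives $\|A\|_4\le C\|\mu\|_{4/3}$.

We will perturb configurations by means of the identity
$$
S(u-2\phi\nabla w+\psi,\;w+\phi)=S(u,w)+S(\psi,\phi)-2\phi\nabla^2w. \tag{3}
$$

We also need a compactness property.

**Lemma 2.1.** *Suppose that $A_k\to A$ in $L^2_{\rm loc}$ and that $(u_k,w_k)$ has energy at most $E$ for the prestrain $A_k$. Then some $(u,w)$ has energy at most $E$ for the prestrain $A$.*

*Proof.* The energy is unchanged by $(u,w)\mapsto(u-2wc-(c\cdot x)c,\ w+c\cdot x)$ for $c\in\mathbb R^2$. It is also unchanged by adding a constant to $w$ or an infinitesimal rigid motion to $u$. After normalizing on the unit disc, the Poincaré and Korn inequalities bound $(u_k,w_k)$ in $H^1\times H^2$ on every disc. A subsequence converges weakly, with $\nabla w_k$ converging strongly in $L^4_{\rm loc}$. The energy on each disc is lower semicontinuous along it. ∎

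### 2.1. Rescalings

Substituting $w=\sigma W$ and $u=\sigma^2U$ gives $\mathcal E_\sigma(\mu)=\sigma^4\mathcal E_1(\mu/\sigma^2)$, so we may take $\sigma=1$. Replacing $(u,w,\mu)$ by $(\lambda u(\lambda x),w(\lambda x),\lambda^3\mu(\lambda x))$ multiplies the energy by $\lambda^2$. Hence an inequality $\mathcal E(\mu)\le C\sigma^p\int|\mu|^q$ can hold for all $\mu$ and $\sigma$ only if $p=q=4/3$.

## 3. Upper bound

**Theorem 3.1.** *There is a universal constant $C$ such that, for every $\sigma>0$ and every $\mu\in L^{4/3}(\mathbb R^2;\mathbb R^2)$,*
$$
\mathcal E(\mu)\le C\sigma^{4/3}\int_{\mathbb R^2}|\mu|^{4/3}\,dx .
$$

**Remark.** Taking $\beta=A$ gives $\inf\mathcal I\le C\sigma^{4/3}\int|\nabla A|^{4/3}$ for an arbitrary prestrain.

The idea of the proof is as follows. By drawing material inward, we write the prestrain as a sum of positive definite pieces, one for each length scale, plus an affordable remainder. We absorb the pieces by folding, from large scales to small. At each stage the sheet is nearly flat on a scale $\ell(x)$ and has an unabsorbed compression, or *slack*, of size $\delta(x)$.

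The expressions $\sigma^\nu\int\delta^{2-\nu/2}\ell^{-\nu}$ all scale like the energy, and $\nu=5/3$ is the ridge law with $\alpha=\sqrt\delta$. Refolding the sheet with ridges of aspect ratio $\epsilon$ multiplies such an expression by about $\epsilon^{5-3\nu}$, which is a gain if $\nu<5/3$. The pieces of the prestrain are summable in this measure if $\nu>4/3$. We take $\nu=3/2$ and define
$$
\Phi(\delta,\ell)=\int\delta^{5/4}\ell^{-3/2}\,dx .
$$

We use the standard Whitney construction [13]. For a positive 1-Lipschitz function $m$ there is a locally finite cover by discs $B_i=B(x_i,m(x_i)/10)$ that splits into a universally bounded number of disjoint families. There are smooth functions $\chi_i$ supported in $B_i$ with $\sum\chi_i^2=1$ and $|\nabla^j\chi_i|\le Cm(x_i)^{-j}$ for $j\le2$.

A *scale* is a smooth function $\ell$, bounded above and below by positive constants, with $|\nabla\ell|\le1$ and $\ell|\nabla^2\ell|\le1$. If $m$ is bounded above and below by positive constants, a small universal multiple of $\sum\chi_i^2m(x_i)$ is a scale comparable to $m$.

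Let $\theta>0$ be a small universal constant, to be fixed in Lemma 3.2, and let $G$ be a $C^2$ field of symmetric matrices. Let $u$ be locally Lipschitz, $w$ smooth, $\delta>0$ locally Lipschitz and $\ell$ a scale. We call $(u,w,\delta,\ell)$ a *$K$-state for $G$* if there is a locally Lipschitz symmetric field $D$ such that, almost everywhere,
$$
\begin{gathered}
|G-S(u,w)-D|\le\theta\delta,\qquad \delta I\le D\le K\delta I,\\
\ell(|\nabla D|+|\nabla\delta|)\le K\delta,\qquad \ell|\nabla^2w|\le K\sqrt\delta .
\end{gathered} \tag{4}
$$
On $B(x,\ell(x)/2)$ the functions $\delta$ and $\ell$ are then comparable to their values at $x$. In Lemmas 3.2 and 3.3, the constants $c$ and $C$ depend only on $K$.

### 3.1. Refolding

Given a triangulation and a continuous symmetric field $H$, we define a piecewise constant symmetric field $\Pi H$ by requiring
$$
z\cdot(\Pi H)z=\int_0^1z\cdot H(q'+tz)z\,dt,\qquad z=q-q',
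$$
for each side $[q,q']$ of each triangle. This is the Regge interpolant. It preserves constants, and it is bounded in the sup norm on triangles whose angles are bounded below. If $J$ denotes piecewise affine interpolation, then $\Pi e(v)=e(Jv)$ for $C^1$ vector fields $v$.

The first lemma replaces a state by a sharply folded sheet. It combines Nash's corrugations [14], in the form of [15], with a version of the pleat of Burago and Zalgaller [16]; see also [11, 12]. We need it on a graded mesh and with uniform constants.

**Lemma 3.2.** *If $\theta$ is small enough, then for each $K$ there is $\kappa_0>0$ with the following property. Let $(u,w,\delta,\ell)$ be a $K$-state for $G$, let $m=\kappa\ell$ with $0<\kappa\le\kappa_0$, and let $\hat G$ be a continuous symmetric field with $|\hat G-G|\le\theta\delta$. There is a triangulation of $\mathbb R^2$ whose triangles have diameter and inradius comparable to $m$, with universal constants, and a continuous piecewise affine pair $(U,W)$ such that*
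$$
S(U,W)=\Pi\hat G,\qquad|\nabla W-\nabla w|\le C\sqrt\delta .
$$

*Proof. Step 1: making the slack isotropic.* Take a Whitney cover for $\kappa_1\ell$, and diagonalize
$$
D(x_i)-\tfrac12\delta(x_i)I=\sum_{k=1}^2a_{ik}^2\,n_{ik}\otimes n_{ik},\qquad |n_{ik}|=1 .
$$
For small $\kappa_1=\kappa_1(K)$, the sum $\sum_{i,k}\chi_i^2a_{ik}^2n_{ik}\otimes n_{ik}$ differs from $D-\frac12\delta I$ by at most $\theta\delta$.

Divide the pairs $(i,k)$ into boundedly many classes, with disjoint supports in each class, and treat the classes in turn. For a pair in class $j$, put $g=a_{ik}\chi_i$, $n=n_{ik}$ and $\lambda=\Lambda_j/\ell(x_i)$. Apply (3) to the current configuration with
$$
\phi=\frac{\sqrt2\,g}{\lambda}\sin(\lambda n\cdot x),\qquad\psi=-\frac{g^2}{2\lambda}\sin(2\lambda n\cdot x)\,n .
$$
This adds $g^2n\otimes n$ to $S$, with an error at most $C(K,\Lambda_1,\dots,\Lambda_{j-1})\delta/\Lambda_j$. Choosing the $\Lambda_j$ successively large, we obtain $(u_1,w_1)$ with
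$$
|\hat G-S(u_1,w_1)-\tfrac12\delta I|\le4\theta\delta,\qquad|\nabla w_1-\nabla w|+\ell|\nabla^2w_1|\le C\sqrt\delta. \tag{5}
$$

*Step 2: the mesh.* Assume $\kappa_0\le10^{-2}$. Part A of the appendix gives a set of *sites* with spacing comparable to $m$. Each vertex of its Voronoi diagram lies in exactly three cells, and each Voronoi edge has length comparable to $m$. We will choose a *pleat point* on each Voronoi edge, and triangulate each cell by joining its site to the Voronoi vertices and pleat points on its boundary.

The equation $S(U,W)=\Pi\hat G$ says that, for every edge $[q,q']$ of this triangulation, with $z=q-q'$,
$$
(U(q)-U(q'))\cdot z+(W(q)-W(q'))^2=\int_0^1z\cdot\hat G(q'+tz)z\,dt. \tag{6}
$$
Write $W(q)=w_1(q)+\phi_q$ and $U(q)=u_1(q)-2\phi_q\nabla w_1(q)+\psi_q$, and let $[\,\cdot\,]$ denote the value at $q$ minus the value at $q'$. The left side of (6) equals
$$
[\psi]\cdot z+[\phi]^2+[u_1]\cdot z+[w_1]^2+2\phi_q\big([w_1]-\nabla w_1(q)\cdot z\big)-2\phi_{q'}\big([w_1]-\nabla w_1(q')\cdot z\big).
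$$
The last two terms are at most $C(|\phi_q|+|\phi_{q'}|)m^2\sqrt\delta/\ell$. The sum $[u_1]\cdot z+[w_1]^2$ differs from $\int_0^1z\cdot S(u_1,w_1)z\,dt$ by at most $Cm^4\delta/\ell^2$. We apply (5) to this integral on almost every segment. The resulting bound holds on every segment by continuity.

Near a point $x_0$, measure lengths in units of $m(x_0)$, $\phi$ in units of $m(x_0)\sqrt{\delta(x_0)/2}$, and $\psi$ in units of $m(x_0)\delta(x_0)/2$. Then (6) becomes
$$
[\psi]\cdot z+[\phi]^2=|z|^2+\mathcal R. \tag{7}
$$
Here $\mathcal R$ is continuous in $q,q',\phi_q,\phi_{q'}$. When these lie in a fixed bounded set, $|\mathcal R|\le C_0\theta+C\kappa$, with $C_0$ independent of $K$.

*Step 3: solving the equations.* Set $\phi=0$ and $\psi=0$ at the sites. At each Voronoi vertex, the three edges to sites give three equations for $(\psi,\phi)$. After these are solved, the four edges at each pleat point give four equations for $(\psi,\phi)$ and the position of the point along its Voronoi edge. This accounts for every edge exactly once.

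Part B of the appendix solves both systems for $\mathcal R=0$. The solutions have invertible Jacobians, their geometric parameters range over a compact set, and the pleat points stay a universal distance from the ends of their edges.

If $X_0$ is such a nondegenerate solution of a system $H(X)=0$, and $E$ is continuous and uniformly small, then
$$
X\mapsto X-\nabla H(X_0)^{-1}(H(X)-E(X))
$$
maps a small ball about $X_0$ into itself. By Brouwer's theorem, $H=E$ has a solution in that ball. We apply this first at the Voronoi vertices. We then apply it at the pleat points, including in $E$ the deviation of the data at the Voronoi vertices from their model values. This works uniformly once $C_0\theta+C\kappa$ is below a universal constant, which fixes $\theta$ and then $\kappa_0$.

Each triangle has base, height and diameter comparable to $m$, and $|\phi_q|\le Cm\sqrt\delta$. Together with (5), this gives the bound on $\nabla W$. ∎

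Next we turn the sharp folds into ridges. This is where $\Phi$ decreases.

**Lemma 3.3.** *Let $(u,w,\delta,\ell)$ be a $K$-state for $G$, and suppose that a function $0<\omega\le\delta$ satisfies $\ell|\nabla\omega|+\ell^2|\nabla^2G|\le K\omega$. Then there are $u',w',\delta',\ell'$, with the regularity required of a state, such that*
$$
|G-S(u',w')-\delta'I|\le\theta\delta',\qquad\ell'|\nabla\delta'|\le\delta',\qquad\ell'|\nabla^2w'|\le\sqrt{\delta'}, \tag{8}
$$
$$
\ell/C_*\le\ell'\le\ell/2,\qquad|\nabla w'-\nabla w|\le C_*\sqrt\delta, \tag{9}
$$
$$
\Phi(\delta',\ell')\le\tfrac14\Phi(\delta,\ell)+C_*\Phi(\omega,\ell). \tag{10}
$$
*The constant $C_*$ depends only on $K$.*

*Proof.* We will choose $\kappa$ small and then $\epsilon$ small, both depending only on $K$. The constants $c,C$ do not depend on $\epsilon$, nor on $\kappa$ until $\kappa$ is fixed. Set
$$
\rho=\epsilon^2\delta+\kappa\omega,\qquad\hat G=G-\rho I,
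$$
and let $(U,W)$ be given by Lemma 3.2. From now on, "vertex" and "edge" refer to its triangulation.

*Step 1: the faces.* For each vertex $v$, let $Q_v$ be a quadratic vector field such that $e(Q_v)$ is the first order Taylor polynomial of $G$ at $v$. Its second derivatives are
$$
\partial_j\partial_k(Q_v)_i=(\partial_jG_{ik}+\partial_kG_{ij}-\partial_iG_{jk})(v).
$$
Let $\lambda_v$ be the piecewise affine hat functions, and put
$$
u_2=U+\sum_v\lambda_v(Q_v-JQ_v).
$$
If $v$ and $v'$ belong to the same triangle, then $|\nabla^2(Q_v-Q_{v'})|\le Cm\omega/\ell^2$. On that triangle we therefore have
$$
e(u_2-U)=e(Q_v)-\Pi e(Q_v)+O(\kappa^2\omega)=G-\Pi G+O(\kappa^2\omega).
$$
Since $|\Pi(\rho I)-\rho I|\le C\kappa\rho$, it follows that $|G-\rho I-S(u_2,W)|\le C\kappa\rho$.

*Step 2: the ridges.* We use the ansatz with no shear and no transverse strain that underlies [8, 10, 11]. Fix a smooth even function $f$ with $f(t)=|t|$ for $|t|\ge\frac12$ and $\int_{-1}^1(1-f'^2)\,dt=0$. One is obtained by mollifying $|t|$ and adding an even bump of the right amplitude. Define $f_1,f_2$ by $f_1(-1)=f_2(-1)=0$ and
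$$
f_2'=1-f'^2,\qquad f_1'=tf_2'-f_2-2f'(f-tf').
$$
Then $f_2$ and $f_1'$ are odd, and both $f_1$ and $f_2$ vanish for $|t|\ge\frac12$.

Choose coordinates in which a given edge is $[0,L]\times\{0\}$. On the two adjacent triangles $W=W_0+\alpha|x_2|$, where $W_0$ is affine and $|\alpha|\le C\sqrt\delta$. Let
$$
h(x_1)=\kappa\epsilon\,x_1(L-x_1)/L,\qquad t=x_2/h(x_1).
$$
In the lens $|x_2|<h(x_1)$ define
$$
w_3=W_0+\alpha hf(t),\qquad u_3=u_2-2(w_3-W)\nabla W_0+\alpha^2\big(hh'f_1(t),\ hf_2(t)\big).
$$
Outside the lenses let $(u_3,w_3)=(u_2,W)$. For small $\kappa$ the lenses are disjoint. The field $u_3$ is locally Lipschitz, and $w_3$ is smooth except at the vertices.

By the definition of $f_1$ and $f_2$, the $12$ and $22$ entries of $S(u_3,w_3)-S(u_2,W)$ vanish. The $11$ entry is
$$
\alpha^2\big[(hh''+h'^2)f_1-h'^2tf_1'+h'^2(f-tf')^2\big]=O(\kappa^2\epsilon^2\delta).
$$
We now fix $\kappa$ so small that
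$$
|G-\rho I-S(u_3,w_3)|\le\theta\rho/2. \tag{11}
$$
Let $s(x)$ be the distance to the nearest vertex, and let $Z$ be the union of the closed lenses. We have $|\nabla w_3-\nabla w|\le C\sqrt\delta$. The Hessian of $w_3$ vanishes outside $Z$, and is at most $C|\alpha|/h\le C\sqrt\delta/(\epsilon s)$ in $Z$.

*Step 3: the vertices.* Put $r_1=\epsilon^7$, and let $r_0<r_1$ be chosen below. For small $\epsilon$ the discs $B(v,r_1m(v))$ are disjoint. Let $W_v$ be the affine function that agrees with $W$ on one triangle at $v$. Let $\eta_v$ be a standard cutoff supported in the *core* $B(v,r_0m(v))$ and equal to one on the concentric disc of half the radius. Near $v$ set
$$
w'=w_3-\eta_v(w_3-W_v),\qquad u_4=u_3-2(w'-w_3)\nabla W_v,
$$
and make no change outside the cores. Then $w'$ is smooth and $|\nabla w'-\nabla w|\le C\sqrt\delta$. The change in $S$ is
$$
\nabla(w'-W_v)\otimes\nabla(w'-W_v)-\nabla(w_3-W_v)\otimes\nabla(w_3-W_v).
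$$
It is supported in the core and bounded by $C_1\delta(v)$, with $C_1\ge1$ independent of $r_0$.

We dominate this error with extra slack. Let $\zeta_v$ be the radial function that equals one in the core, vanishes outside $B(v,r_1m(v))$, and is affine in $\log|x-v|$ in between. Define
$$
u'=u_4-\frac{C_1}{\theta}\sum_v\delta(v)\,\zeta_v(x)\,(x-v),\qquad\delta'=\rho+\frac{C_1}{\theta}\sum_v\delta(v)\,\zeta_v .
$$
The symmetric gradient of $\zeta_v(x)(x-v)$ differs from $\zeta_vI$ by at most $1/\log(r_1/r_0)$. Choose $r_0=r_0(K,\epsilon)$ so small that
$$
\frac{C_1\delta(v)}{\theta\log(r_1/r_0)}\le\frac{\theta\epsilon^2\delta}{2}\quad\text{on }B(v,r_1m(v)).
$$
With (11), this proves the first inequality of (8). It also gives $|\nabla\delta'|\le C\delta'/\bar s$, where $\bar s=s+r_0m$.

*Step 4: the new scale.* Let
$$
\tilde\ell=\epsilon^2\bar s+\operatorname{dist}(\cdot,Z).
$$
This function is 3-Lipschitz, and $\epsilon^2r_0m\le\tilde\ell\le2\bar s\le Cm$. Thus $\tilde\ell|\nabla\delta'|\le C\delta'$. We also have $\tilde\ell|\nabla^2w'|\le C\sqrt{\delta'}$, as we check in three regions.

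- In $Z$ we have $|\nabla^2w'|\le C\sqrt\delta/(\epsilon\bar s)$, $\tilde\ell=\epsilon^2\bar s$ and $\delta'\ge\epsilon^2\delta$.
- In the rest of the cores we have $|\nabla^2w'|\le C\sqrt\delta/\bar s$ and $\delta'\ge c\delta$.
- Elsewhere $\nabla^2w'=0$.

Take for $\ell'$ a scale comparable to a sufficiently small multiple of $\tilde\ell$. Then (8) and (9) hold, and $\ell'\ge c\tilde\ell$ with $c$ independent of $\epsilon$.

It remains to prove (10). Let $y(x)$ be the distance to the nearest edge. Points of $Z$ satisfy $y\le C\epsilon s$, and both $y$ and $s$ are 1-Lipschitz. So $\operatorname{dist}(x,Z)\ge cy$ wherever $y\ge2C\epsilon s$.

Fix a triangle $\Delta$, and consider the part of it where $r\le s\le2r$. There the set $\{y\le\tau\}$ has area at most $Cr\tau$. The integral of $\tilde\ell^{-3/2}$ over this part is therefore at most
$$
C\epsilon r^2(\epsilon^2r)^{-3/2}+Cr(\epsilon r)^{-1/2}\le C\epsilon^{-2}r^{1/2}.
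$$
Summing over dyadic $r$, and using $\tilde\ell\ge\epsilon^2s$ for the second bound, we get
$$
\int_\Delta\tilde\ell^{-3/2}\le C\epsilon^{-2}m^{1/2},\qquad\int_{B(v,r_1m(v))}\tilde\ell^{-3/2}\le C\epsilon^{-3}(r_1m)^{1/2}=C\epsilon^{1/2}m^{1/2}.
$$
The definition of $\delta'$ now yields
$$
\int_\Delta\delta'^{5/4}\ell'^{-3/2}\le C\int_\Delta\big(\epsilon^{1/2}\delta^{5/4}+\epsilon^{-2}\omega^{5/4}\big)\ell^{-3/2}.
$$
We sum over the triangles and choose $\epsilon$ with $C\epsilon^{1/2}\le\frac14$. ∎

### 3.2. Iteration and smoothing

Let $\omega(x,t)>0$ and the symmetric field $B(x,t)$ be smooth on $\mathbb R^2\times(0,\infty)$. We call $(B,\omega)$ *admissible* with constant $K_0$ if
$$
B\ge\omega I,\qquad t^j|\nabla^j_{x,t}B|\le K_0\omega\quad(j=0,1,2),\qquad t|\nabla_{x,t}\omega|\le K_0\omega, \tag{12}
$$
$$
\int_t^\infty\frac{\omega(x,\tau)}{\tau^2}\frac{d\tau}\tau\le K_0\frac{\omega(x,t)}{t^2},\qquad\mathcal Q:=\int_{\mathbb R^2}\int_0^\infty\omega^{5/4}t^{-3/2}\,\frac{dt}t\,dx<\infty. \tag{13}
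$$
We think of $B(\cdot,t)$ as the part of the prestrain that lives at scale $t$.

**Lemma 3.4.** *If $(B,\omega)$ is admissible and $0<T<\infty$, there are $u\in W^{1,5/4}_{\rm loc}$, $w\in W^{1,5/2}_{\rm loc}$ and a function $F>0$ such that*
$$
S(u,w)=\int_0^TB\,\frac{dt}t,\qquad\int F^{5/4}\le C(K_0)\mathcal Q,
$$
*and, for all $x,y$ outside a null set,*
$$
|\nabla w(x)-\nabla w(y)|^2\le|x-y|^{6/5}\big(F(x)+F(y)\big). \tag{14}
$$

*Proof.* Constants depend only on $K_0$. Put $\ell_{-1}=T$ and $\ell_0=T/2$. Given scales with $\ell_n\le\ell_{n-1}/2$, define
$$
G_n(x)=\int_{\ell_n(x)}^TB\,\frac{dt}t,\qquad\omega_n(x)=\int_{\ell_n(x)}^{\ell_{n-1}(x)}\omega\,\frac{dt}t,\qquad\bar\omega_n(x)=c\,\omega(x,\ell_n(x)).
$$
By (12), both $\omega(x,\ell_n)$ and $\omega(x,\ell_{n-1})$ are at most $C\omega_n$. We fix $c$ so that $\bar\omega_n\le\omega_n$. Differentiating the integrals and using (12) and (13), we find
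$$
\begin{gathered}
\omega_nI\le G_n-G_{n-1}\le C\omega_nI,\qquad\ell_n\big(|\nabla(G_n-G_{n-1})|+|\nabla\omega_n|\big)\le C\omega_n,\\
\ell_n|\nabla\bar\omega_n|+\ell_n^2|\nabla^2G_n|\le C\bar\omega_n .
\end{gathered} \tag{15}
$$
These constants do not depend on the ratio $\ell_{n-1}/\ell_n$. We fix $K$ large in terms of them.

Start with $u_0=0$, $w_0=0$ and $\delta_0=\omega_0$, which give a $K$-state for $G_0$. Given a $K$-state $(u_n,w_n,\delta_n,\ell_n)$ for $G_n$ with $\delta_n\ge\omega_n$, apply Lemma 3.3 with the function $\bar\omega_n$, and set
$$
(u_{n+1},w_{n+1},\ell_{n+1})=(u',w',\ell'),\qquad\delta_{n+1}=\delta'+\omega_{n+1}.
$$
By (8) and (15), this is a $K$-state for $G_{n+1}$, with $D=\delta'I+G_{n+1}-G_n$.

Since $\ell_{n+1}\ge\ell_n/C_*$, we have $\omega_{n+1}\le C\bar\omega_n$. Thus (10) gives
$$
\Phi(\delta_{n+1},\ell_{n+1})\le\tfrac12\Phi(\delta_n,\ell_n)+C\Phi(\bar\omega_n,\ell_n).
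$$
For each $x$ the intervals $(\ell_n(x)/2,\ell_n(x))$ are disjoint, so $\sum_n\Phi(\bar\omega_n,\ell_n)\le C\mathcal Q$. Also $\Phi(\delta_0,\ell_0)\le C\mathcal Q$. Hence $\sum_n\Phi(\delta_n,\ell_n)\le C\mathcal Q$, and
$$
F_0=\sup_n\delta_n\ell_n^{-6/5}\quad\text{satisfies}\quad\int F_0^{5/4}\le C\mathcal Q .
$$

By (9), $\nabla w_n$ converges in $L^{5/2}$ and almost everywhere to a gradient $\nabla w$, with
$$
|\nabla w-\nabla w_n|\le CF_0^{1/2}\ell_n^{3/5}. \tag{16}
$$
By (4) and (15), $S(u_n,w_n)$ differs from $\int_0^TB\,dt/t$ by at most $CF_0\ell_n^{6/5}$. So $e(u_n)$ converges in $L^{5/4}$, and Korn's inequality provides $u$.

To prove (14), put $r=|x-y|$ and let $n\ge0$ be the first index with $\ell_n(x)\le2C_*r$. If $n=0$, then $\nabla w_n=0$. Otherwise $\ell_n(x)\ge2r$, and (4) gives
$$
|\nabla w_n(x)-\nabla w_n(y)|\le C\sqrt{\delta_n(x)}\le CF_0(x)^{1/2}r^{3/5}.
$$
In both cases $\ell_n\le Cr$ at $x$ and at $y$. Now (16) gives (14) with $F=CF_0$. ∎

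This configuration has no stretching, but its bending energy may be infinite. We remove the folds that are finer than a local buckling length. Inequality (14) is a pointwise Sobolev inequality in the sense of Hajłasz [17], and we exploit it by Hedberg's method [18]. We write $M$ for the Hardy–Littlewood maximal operator, which is bounded on $L^p$ for $p>1$ [13], and $(\cdot)_E$ for the average over a set $E$.

**Lemma 3.5.** *Let $u,w,F$ be as in Lemma 3.4. There is a pair $(\tilde u,\tilde w)$, with $\tilde w$ smooth, such that*
$$
\int|S(\tilde u,\tilde w)-S(u,w)|^2+|\nabla^2\tilde w|^2\le C\int F^{5/4}.
$$

*Proof.* Define $r(x)$ by $r^{6/5}\int_{B(x,r)}F=1$. Inclusion of discs shows that $r$ is 1-Lipschitz, and the definition gives $r^{-1}\le C(MF)^{5/16}$.

For $t\le r(x)$, (14) bounds the mean square oscillation of $\nabla w$ on $B(x,t)$ by
$$
Ct^{6/5}(F)_{B(x,t)}\le C\min\big(t^{6/5}MF(x),\ t^{-2}\big). \tag{17}
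$$
Summing the square roots over dyadic $t$, we obtain for almost every $x$
$$
|\nabla w(x)-(\nabla w)_{B(x,r(x)/2)}|\le C\,MF(x)^{5/16}. \tag{18}
$$

Take a Whitney cover $(B_i,\chi_i)$ for $r$. Let $L_i$ be the affine function for which $w-L_i$ and its gradient have mean zero on $B_i^*=B(x_i,r(x_i))$. By (17) and the Poincaré inequality,
$$
\big(|w-L_i|^2+r(x_i)^2|\nabla(w-L_i)|^2\big)_{B_i^*}\le C. \tag{19}
$$
If $B_j$ meets $B_i$, then $B_j\subset B_i^*$, so $|L_i-L_j|+r|\nabla(L_i-L_j)|\le C$ on $B_i$. Thus $\tilde w=\sum\chi_j^2L_j$ satisfies $|\nabla^k(\tilde w-L_i)|\le Cr^{-k}$ on $B_i$ for $k\le2$. With $\phi=w-\tilde w$, (18) and (19) give
$$
|\nabla^2\tilde w|\le Cr^{-2},\qquad(\phi^2)_{B_i}\le C,\qquad|\nabla\phi|\le C(MF)^{5/16}.
$$

Set $\tilde u=u+2\phi\nabla\tilde w$. By (3),
$$
S(u,w)-S(\tilde u,\tilde w)=\nabla\phi\otimes\nabla\phi-2\phi\nabla^2\tilde w .
$$
The integral in the lemma is therefore at most $C\int\big((MF)^{5/4}+r^{-4}\big)\le C\int F^{5/4}$. ∎

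### 3.3. Decomposition of the prestrain

Folding relieves only compression, while the prestrain (2) has no sign. We correct this with the vector field $|z|^{-9/10}z$, whose gradient is positive definite and decays slightly more slowly than the strain of a dislocation. The exponents below are chosen to make the integrals converge, and nearby values would serve as well.

**Lemma 3.6.** *Let $\mu\not\equiv0$ be bounded with compact support, and let $A$ be given by (2). There are a pair $(B,\omega)$, admissible with a universal constant, a Lipschitz vector field $u_*$ and a remainder $R$ such that*
$$
A+e(u_*)=\int_0^\infty B\,\frac{dt}t+R,\qquad\mathcal Q+\int|R|^2\le C\int|\mu|^{4/3}.
$$
*Moreover $\int_T^\infty B\,dt/t\to0$ uniformly as $T\to\infty$.*

*Proof.* Let $g=|\mu|^{31/30}$ and $\lambda=(Mg)^{-10/31}$. The maximal theorem in $L^{40/31}$ gives
$$
\int\lambda^{-4}\le C\int|\mu|^{4/3}. \tag{20}
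$$
Define
$$
\Theta(x,t)=t^{11/10}\int\Big(1+\frac{|x-y|^2}{t^2}\Big)^{-6/5}g(y)\,dy .
$$
The kernel is radial, decreasing and integrable. From this and its explicit form, for $j\le2$ and $\tau\ge t$,
$$
\Theta\le C(t/\lambda)^{31/10},\qquad t^j|\nabla_{x,t}^j\Theta|\le C\Theta,\qquad\Theta(x,\tau)\le(\tau/t)^{7/2}\Theta(x,t). \tag{21}
$$

*The pieces of $A$.* Take $\varphi\in C_c^\infty(0,1)$ with $\int\varphi(s)\,ds/s=1$. Let $\mathcal A(x,t)$ be the integral (2) with the extra factor $\varphi(|x-y|/t)$. Then $A=\int_0^\infty\mathcal A\,dt/t$, and Hölder's inequality gives
$$
t^j|\nabla_{x,t}^j\mathcal A|\le\frac Ct\int_{B(x,t)}|\mu|\le Ct^{-2}\Theta^{30/31}. \tag{22}
$$

*The positive pieces.* For a constant $c_0>0$ let
$$
\Psi(z)=(1+|z|^2)^{-6/5}\Big(I+c_0\frac{z^\perp\otimes z^\perp}{1+|z|^2}\Big),\qquad P(x,t)=t^{-9/10}\int\Psi\Big(\frac{x-y}t\Big)g(y)\,dy .
$$
Then
$$
P\ge t^{-2}\Theta I,\qquad t^j|\nabla^j_{x,t}P|\le Ct^{-2}\Theta. \tag{23}
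$$
Put $n=z^\perp/|z|$. There are $c_1,c_2>0$, independent of $c_0$, such that
$$
\int_0^\infty t^{-9/10}\Psi(z/t)\frac{dt}t=|z|^{-9/10}(c_1I+c_0c_2\,n\otimes n).
$$
On the other hand,
$$
\nabla\big(|z|^{-9/10}z\big)=\tfrac1{10}|z|^{-9/10}(I+9\,n\otimes n).
$$
We choose $c_0=9c_1/c_2$. Then $\int_0^\infty P\,dt/t=e(u_P)$, where $u_P=10c_1(|z|^{-9/10}z)*g$.

*The decomposition.* The sheet needs to fold only where $\Theta$ is large. Accordingly, set
$$
\xi=\frac\Theta{1+\Theta},\qquad\omega=t^{-2}\Theta\,\xi^{1/10},\qquad B=\xi\mathcal A+\Lambda\xi^{1/10}P,\qquad u_*=\Lambda u_P .
$$
We have $\xi\Theta^{30/31}\le C\Theta\xi^{1/10}$. So (21)–(23) imply (12) for a large universal $\Lambda$.

The function $\Theta\xi^{1/10}$ is increasing in $\Theta$, and multiplying $\Theta$ by $k\ge1$ multiplies it by at most $k^{11/10}$. Hence (21) gives $\omega(x,\tau)\le(\tau/t)^{37/20}\omega(x,t)$ for $\tau\ge t$. Since $37/20<2$, the first condition in (13) holds. Next,
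$$
\omega^{5/4}t^{-3/2}\le Ct^{-4}\min\big((t/\lambda)^{31/8},\ (t/\lambda)^{341/80}\big).
$$
Since $31/8<4<341/80$, the integral of this against $dt/t$ is at most $C\lambda^{-4}$. With (20), this bounds $\mathcal Q$.

The remainder is
$$
R=\int_0^\infty\big[(1-\xi)\mathcal A+\Lambda(1-\xi^{1/10})P\big]\frac{dt}t .
$$
Using $1-\xi^{1/10}\le1-\xi=(1+\Theta)^{-1}$, we get
$$
|R|\le C\int_0^\infty t^{-2}\min(1,\Theta^{30/31})\frac{dt}t\le C\int_0^\infty t^{-2}\min\big(1,(t/\lambda)^3\big)\frac{dt}t\le C\lambda^{-2}.
$$
Thus (20) also bounds $\int|R|^2$. The last assertion follows from $|B|\le Ct^{-9/10}\|g\|_1$. ∎

*Proof of Theorem 3.1.* We may take $\sigma=1$. By Lemma 2.1 and the bound $\|A\|_4\le C\|\mu\|_{4/3}$, we may assume that $\mu$ is bounded and compactly supported. The case $\mu\equiv0$ is trivial.

Apply Lemma 3.6, then Lemma 3.4 for a finite $T$, and then Lemma 3.5. With $A_T=A-\int_T^\infty B\,dt/t$ we obtain
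$$
S(\tilde u-u_*,\tilde w)-A_T=S(\tilde u,\tilde w)-S(u,w)-R .
$$
In particular $e(\tilde u-u_*)\in L^2_{\rm loc}$, so $\tilde u-u_*\in H^1_{\rm loc}$ by Korn's inequality. The energy of $(\tilde u-u_*,\tilde w)$ for the prestrain $A_T$ is at most
$$
C\int F^{5/4}+2\int|R|^2\le C\int|\mu|^{4/3},
$$
with $C$ independent of $T$. Since $A_T-A\to0$ uniformly as $T\to\infty$, Lemma 2.1 completes the proof. ∎

## 4. Lower bound and the energy per dislocation

We now consider $N$ dislocations with cores of radius $a$:
$$
\mu=\sum_{i=1}^N\frac{\mathbf b_i}{\pi a^2}\mathbf 1_{B(x_i,a)},\qquad|\mathbf b_i|=b,\qquad R_b=\frac{\sigma^2}b .
$$
The directions of the Burgers vectors $\mathbf b_i$ are arbitrary.

**Theorem 4.1.** *There are universal constants $c,C>0$ such that the following hold for every $N$.*

*(i) If $|x_i-x_j|\ge4a$ for $i\ne j$, then*
$$
c\min\Big(1,\frac{R_b}a\Big)\le\frac{\mathcal E(\mu)}{Nb^2}\le C\Big(\frac{R_b}a\Big)^{2/3}.
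$$

*(ii) If $|x_i-x_j|\ge2d$ for $i\ne j$, where $2a\le d\le R_b$, then*
$$
-C\le\frac{\mathcal E(\mu)}{Nb^2}-\frac1{4\pi}\log\frac da\le C\Big(\frac{R_b}d\Big)^{2/3}.
$$

*In particular, if $R_b\ge2a$ and the dislocations are at least $2R_b$ apart, then*
$$
\Big|\mathcal E(\mu)-N\frac{b^2}{4\pi}\log\frac{R_b}a\Big|\le CNb^2 .
$$

**Remark.** In an atomically thin crystal, $a$, $b$ and $\sigma$ are all of the order of the lattice spacing. Part (i) then says that every arrangement has energy comparable to $Nb^2$.

*Proof.* We test the strain $\gamma=S(u,w)-A$ against an Airy stress function. For a symmetric field $H$ let
$$
\operatorname{inc}H=\partial_{22}H_{11}+\partial_{11}H_{22}-2\partial_{12}H_{12}.
$$
Then $\operatorname{inc}S(u,w)=-2\det\nabla^2w$ and $\operatorname{inc}A=\partial_1\mu_2-\partial_2\mu_1$. Hence, for $\chi\in C_c^\infty$,
$$
\int\gamma:\operatorname{cof}\nabla^2\chi=\int(\mu_2\partial_1\chi-\mu_1\partial_2\chi)-2\int\chi\det\nabla^2w. \tag{24}
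$$
We have $|\gamma|^2\ge2\gamma:\operatorname{cof}\nabla^2\chi-|\nabla^2\chi|^2$ and $2|\det\nabla^2w|\le|\nabla^2w|^2$. It follows that
$$
\mathcal E(\mu)\ge2\int(\mu_2\partial_1\chi-\mu_1\partial_2\chi)-\int|\nabla^2\chi|^2\qquad\text{whenever }|\chi|\le\sigma^2/2. \tag{25}
$$

*The test function.* Fix a smooth nonincreasing $\zeta$ that equals one on $[0,\frac12]$ and zero on $[1,\infty)$. For $d\ge2a$ let
$$
L(r)=\int_a^d\zeta(r/t)\frac{dt}t,\qquad\text{so that}\qquad rL'(r)=\zeta(r/a)-\zeta(r/d).
$$
In coordinates $(z_1,z_2)$ centered at $x_i$ and rotated so that $\mathbf b_i=(0,b)$, put
$$
\chi_i=\frac b{4\pi}z_1L(r),\qquad r=|z|.
$$
Let $\chi=\sum\chi_i$. The summands vanish outside the disjoint discs $B(x_i,d)$, and $|\chi|\le bd/4\pi$ because $L(r)\le\log(d/r)$ for $r\le d$.

We have $|\nabla^2\chi_i|\le Cb/\max(r,a)$, and $\Delta\chi_i=-bz_1/(2\pi r^2)$ for $a\le r\le d/2$. Using the divergence theorem on the cores for the second formula, we get
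$$
\begin{gathered}
\int|\nabla^2\chi|^2=\int|\Delta\chi|^2=\frac{Nb^2}{4\pi}\Big(\log\frac da+O(1)\Big),\\
\int(\mu_2\partial_1\chi-\mu_1\partial_2\chi)=\frac{Nb^2}{4\pi}L(a).
\end{gathered} \tag{26}
$$
Here $L(a)=\log(d/a)+O(1)$ and $L(a)\ge c$.

*Lower bounds.* If $d\le R_b$, then $\chi$ is allowed in (25), and the lower bound in (ii) follows. For (i), take $d=2a$ and use $\tau\chi$ in (25), with $\tau$ a small multiple of $\min(1,R_b/a)$. This gives $\mathcal E(\mu)\ge(c\tau-C\tau^2)Nb^2\ge c'\tau Nb^2$.

*Upper bounds.* The upper bound in (i) is Theorem 3.1. For (ii), let $\gamma_0=\operatorname{cof}\nabla^2\chi$, so that $\operatorname{inc}\gamma_0=\Delta^2\chi$. In the coordinates above $\chi_i=b\,\partial_1\Xi$, where $\Xi$ is radial and $\Xi'=rL/4\pi$. Differentiating gives
$$
\Delta^2\Xi=\varphi_d-\varphi_a,\qquad\varphi_t(z)=t^{-2}\varphi(z/t),\qquad\varphi=-\frac1{4\pi}\Big(\zeta''+\frac{3\zeta'}r\Big),\qquad\int\varphi=1 .
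$$
Let $A'$ and $A''$ be the prestrains (2) of
$$
\mu'=\sum\mathbf b_i\varphi_d(\cdot-x_i),\qquad\mu''=\mu-\sum\mathbf b_i\varphi_a(\cdot-x_i).
$$
Then $\operatorname{inc}(A+\gamma_0-A'-A'')=0$. By Saint-Venant's compatibility theorem, $A+\gamma_0-A'-A''=e(v)$ for some $v\in H^1_{\rm loc}$. On each core, $\mu''$ is radial with mean zero. So $A''$ is supported in the cores and is bounded by $Cb/a$.

Theorem 3.1 gives $(u,w)$ whose energy $E'$ for the prestrain $A'$ satisfies
$$
E'\le CN\sigma^{4/3}b^{4/3}d^{-2/3}=CNb^2(R_b/d)^{2/3}.
$$
Put $\gamma'=S(u,w)-A'$. For the prestrain $A$, the pair $(u+v,w)$ has strain $\gamma_0+\gamma'-A''$. Both $\int|A''|^2$ and $\int|\gamma_0||A''|$ are at most $CNb^2$. By (24), applied to $\mu'$,
$$
\Big|\int\gamma_0:\gamma'\Big|\le\int|\mu'||\nabla\chi|+\sigma^2\int|\nabla^2w|^2\le CNb^2+E'.
$$
Expanding the square gives $\mathcal E(\mu)\le\int|\nabla^2\chi|^2+CNb^2+CE'$. The upper bound now follows from (26). ∎

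**Remark.** If we require $w=0$, the restriction on $\chi$ in (25) disappears. Suppose that $N$ dislocations with $\mathbf b_i=(0,b)$ lie in $B(0,R/2)$. Testing with a small multiple of $Nb\,z_1\zeta(|z|/R)$ shows that the energy in $B(0,R)$ is at least $cN^2b^2$. The reduction from $N^2$ to $N$ is thus entirely due to buckling.

## 5. Discussion

We have shown that a free FvK sheet screens an arbitrary arrangement of dislocations at a bounded cost for each one. This is the energetic premise of the melting argument of [2–4]. It is not a proof of melting, which would also require control of thermal fluctuations.

The bounds apply in particular to grain boundaries, whose buckling was studied by Carraro and Nelson [19]. A boundary with tilt angle $\vartheta$ is a row of dislocations with spacing $b/\vartheta$. If $R_b\ge2a$ and $\vartheta\le b/(2R_b)$, Theorem 4.1 gives an energy per unit length
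$$
\frac{b\vartheta}{4\pi}\Big(\log\frac{R_b}a+O(1)\Big).
$$
This is linear in $\vartheta$, whereas the Read–Shockley energy of a flat crystal is proportional to $\vartheta|\log\vartheta|$.

For one dislocation with $a=b$ in an infinite sheet, our upper bounds are $Cb^2\log(\sigma/b)$ when $b\ll\sigma$ and $C\sigma^{4/3}b^{2/3}$ when $b\gg\sigma$. Both are smaller than the size-independent bound $C(\sigma^2+b^2)$ of [7], although that bound is proved in a fully nonlinear model and ours are not. Theorem 3.1 is optimal up to the constant when $a=R_b$, by Theorem 4.1(i). We do not claim that it gives the right order for slowly varying $\mu$.

The proof uses ridges as the elementary units of a crumpled sheet, as suggested in [9], but each generation is refolded to make room for the next. It does not show that minimizers have this form. It also relies on the free boundary, through the displacement $-u_*$ that draws material inward.

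Two questions remain open. The first is whether $\mathcal E(\mu)/N$ converges to the energy of one dislocation, uniformly in $N$, as the separation tends to infinity. The second is whether Theorem 3.1 has a counterpart in geometrically nonlinear elasticity. Corrugations, pleats and ridges all exist there [11, 14, 16], but Lemma 3.6 uses the linearity of the strain in $u$ and would have to be replaced.

## Appendix

**A. The sites.** Let $m$ be $10^{-2}$-Lipschitz and bounded above and below by positive constants. We construct the sites used in Lemma 3.2. All constants here are universal.

Take a maximal set $\{x_1,x_2,\dots\}$ with $|x_i-x_j|\ge\min(m(x_i),m(x_j))$. Choose sites $z_i\in B(x_i,m(x_i)/10)$ in order. We require $z_i$ to be at distance at least $c_1m(x_i)$ from every circle through three earlier sites in $B(x_i,10m(x_i))$. There are boundedly many such circles, and each excludes an area at most $Cc_1m(x_i)^2$ from the available disc. So the choice is possible for small $c_1$.

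Every point $x$ is within $2m(x)$ of a site, and $|z_i-z_j|\ge m(z_i)/2$ for $i\ne j$. The sites nearest to a Voronoi vertex thus lie on a circle of radius at most $2m$, at mutual distances at least $m/3$. There are exactly three of them, since otherwise the last one chosen would violate the requirement. By the law of sines, any three points so separated on such a circle form a triangle with angles bounded below.

Suppose that a Voronoi edge has length $\tau m$, with $\tau$ small. The four sites belonging to its two ends lie within $2\tau m$ of the circle associated with one end. By the angle bound, the circle through the three earliest of them passes within $C\tau m$ of the last. Hence $\tau\ge c$.

**B. The model equations.** We solve (7) with $\mathcal R=0$ and with $(\psi,\phi)=0$ at the sites.

At a Voronoi vertex $o$, at distance $R$ from its sites $z_1,z_2,z_3$, the equations are $\psi\cdot(o-z_j)+\phi^2=R^2$. They are solved by $\psi=0$, $\phi=R$. The Jacobian has rows $(o-z_j,2R)$, and it is invertible because the sites are not collinear.

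For a Voronoi edge, choose coordinates in which its two sites are $(0,\pm k)$ and its ends are $(y_0,0)$ and $(y_1,0)$, with $y_0<y_1$ and $|y_0|\le y_1$. The data at the ends are $\psi=0$ and $\phi=R_j=(y_j^2+k^2)^{1/2}$. For a pleat point $(y,0)$ the four equations are
$$
\psi_1y\mp\psi_2k+\phi^2=y^2+k^2,\qquad\psi_1(y-y_j)+(\phi-R_j)^2=(y-y_j)^2\quad(j=0,1).
$$
Put $\eta=y-\psi_1/2$. Invertible linear combinations of the equations give
$$
\psi_2=0,\qquad\phi R_j-\eta y_j=k^2\quad(j=0,1),\qquad(y-\eta)^2=k^2+\eta^2-\phi^2 .
$$
Write $y_0=k\sinh(t-\tau)$ and $y_1=k\sinh(t+\tau)$, with $\tau>0$. A solution is
$$
\phi=\frac{k\cosh t}{\cosh\tau},\qquad\eta=\frac{k\sinh t}{\cosh\tau},\qquad y=\eta+k\tanh\tau .
$$
The linear system for $(\phi,\eta)$ has determinant $-k^2\sinh2\tau\ne0$, and $y$ is a simple root of the last equation. So the Jacobian is invertible. Finally,
$$
y-y_0=(R_0+k)\tanh\tau,\qquad y_1-y=(R_1-k)\tanh\tau .
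$$
In units of $m$, part A gives $c\le k\le C$, $|y_j|\le C$ and $2y_1\ge y_1-y_0\ge c$. The parameters therefore range over a compact set, on which both distances are bounded below. ∎
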